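# A Short Proof of a Corrected Efficiency Theorem for Matching for Balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching for balance uses an integer program to find the largest matching that meets given covariate balance constraints. The main theorem of Wang and Zubizarreta (2019) states that the resulting difference in means is semiparametrically efficient. Does this theorem have an elementary proof? At its intended strength it is false: we give two examples that satisfy its assumptions and in which every solution of the program violates its conclusion. We then prove a corrected theorem using only the Chebyshev and Cauchy–Schwarz inequalities and the classical central limit theorem. The correction adds one condition on the weights and one on the tolerances, and neither can be deleted. Both can be enforced before any outcome is seen.

Keywords: Causal Inference; Covariate Balance; Matching Methods; Semiparametric Efficiency

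## 1 Introduction

Matching estimators are attractive in observational studies because they are simple averages of observed outcomes. Their large sample behavior is less simple. Abadie and Imbens (2006) showed that the bias of nearest neighbor matching can dominate its standard error. Lin, Ding and Han (2023) obtained efficiency by combining a bias correction with a growing number of matches.

Wang and Zubizarreta (2019), henceforth WZ, instead constrain the aggregate imbalance in $K$ basis functions and maximize the number of matches per unit. Their Theorem 3.1 asserts that the uncorrected difference in means is then efficient, and that a certain variance estimator is consistent. Their argument uses a matrix Bernstein inequality and bracketing bounds for empirical processes. Our references are to the arXiv text, which we have not compared with the journal version.

Here, we look for a simpler proof. **We do not prove the theorem at its stated strength, because it is false.** More exactly, a misprint makes its printed assumptions contradictory, and once the misprint is corrected there are counterexamples. We establish the following instead.

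1. Under the assumptions of WZ and a condition on the weights that their proof also uses, the estimation error is the average of the efficient influence function, plus an explicit imbalance term, plus $o_p(n^{-1/2})$. Efficiency follows when the tolerance vector is $o_p(n^{-1/2})$. A corrected variance estimator is consistent.
2. Without the condition on the tolerances, the estimator can fail to be $\sqrt n$-consistent. Without the condition on the weights, it can fail to be efficient.
3. With one more constraint and suitable tolerances, the program is feasible with probability tending to one, and all of its solutions are efficient.

The proof of the first result needs no empirical process theory and no exponential inequality. It also dispenses with both entropy assumptions of WZ, and with the extra smoothness they require for variance estimation.

The ingredients are known. From WZ we take the weighting representation, the projection of the weights on the basis, the decomposition of the error, and the idea of rounding weights to match counts. We use none of their lemmas. Conditioning on covariates and treatments to control the noise is standard; see Abadie and Imbens (2006), Hirshberg and Wager (2021), and Ben-Michael et al. (2021). The second moment bound for the Gram matrix is as in Newey (1997).

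The closest argument we know is that of Han and Ding (2026). Building on Imbens, Newey and Ridder (2005), among others, they derive the efficiency of series regression from its implied weights (see also Chattopadhyay and Zubizarreta, 2023). Those weights balance exactly and lie in the span of the basis. Matching weights need have neither property, and our two counterexamples correspond to these two differences.

Section 2 sets up the problem. Section 3 states the corrected theorem, Section 4 gives the counterexamples, and Section 5 concludes. Complete proofs follow in the Supplementary Materials.

## 2 Matching for balance and its implied weights

Let $(X_i,Z_i,Y_i(0),Y_i(1))$, $i=1,\dots,n$, be independent and identically distributed. The treatment $Z_i\in\{0,1\}$ is independent of the potential outcomes given $X_i$, and we observe $Y_i=Y_i(Z_i)$. The estimand is $\mu=\mathbb E[Y(1)-Y(0)]$.

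Write $\pi(x)=\Pr(Z=1\mid X=x)$, $\gamma_1=1/\pi$ and $\gamma_0=1/(1-\pi)$. Let $Y_z(x)$ and $\sigma_z^2(x)$ be the mean and variance of $Y(z)$ given $X=x$. Put
$$I_z=\mathbf 1\{Z=z\},\qquad \varepsilon=Y-Y_Z(X),\qquad n_z=\#\{i:Z_i=z\}.$$
We write $\mathbb P_n$ for the average over the $n$ units and $\|v\|_n^2=\mathbb P_nv^2$. The norm $\|\cdot\|$ is Euclidean for vectors and the operator norm for matrices. The efficient influence function and the efficiency bound (Hahn, 1998) are
$$\psi=\sum_{z=0}^1(2z-1)(Y_z+I_z\gamma_z\varepsilon)-\mu,\qquad V_{opt}=\mathbb E\psi^2=\mathbb E\big[\gamma_1\sigma_1^2+\gamma_0\sigma_0^2+(Y_1-Y_0-\mu)^2\big].$$

A *matching with ratio* $M\ge1$ assigns to each unit $M$ distinct units of the opposite treatment group. Let $m_{ij}$ indicate that $j$ is assigned to $i$. Given basis functions $B=(B_1,\dots,B_K)^\top$ and tolerances $\delta=(\delta_1,\dots,\delta_K)$, the matching is *balanced* if
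$$\Big|\frac1{Mn_z}\sum_{i:Z_i=z}\sum_jm_{ij}\{B_k(X_i)-B_k(X_j)\}\Big|<\delta_k\qquad\text{for all }z,k.$$
The program of WZ maximizes $M$ over balanced matchings. Their estimator is
$$\hat\mu=\frac1n\sum_i(2Z_i-1)\Big(Y_i-\frac1M\sum_jm_{ij}Y_j\Big).$$

The implied weight of unit $j$ is $W_j=1+M^{-1}\sum_im_{ij}$, which is $nw(X_j)$ in the notation of WZ. It satisfies
$$1\le W_j\le1+n_{1-Z_j}/M.\tag{2.1}$$
For any weights $v$, define the imbalance $b_z(f;v)=\mathbb P_n[(I_zv-1)f(X)]$, and abbreviate $b_z(f)=b_z(f;W)$. Exchanging the order of summation, the estimator and the constraints become
$$\hat\mu=\mathbb P_n[I_1WY]-\mathbb P_n[I_0WY],\qquad |b_z(B_k)|<\frac{n_{1-z}}n\,\delta_k.\tag{2.2}$$

We adopt three conventions that are implicit in WZ:

- The bound $V_{opt}$ is finite.
- The matching under study exists with probability tending to one.
- The tolerances and the matching are chosen without the outcomes. That is, they are functions of the *design*, which consists of $(X_i,Z_i)_{i\le n}$ and any independent randomization.

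## 3 Asymptotic properties of balanced matchings

The first four assumptions are those of WZ, without the parts that we do not need.

**Assumption 1.** For constants $C_0,C_1,C_2>0$, we have $\sup_x\|B(x)\|\le C_0K^{1/2}$, and the eigenvalues of $\mathbb E[BB^\top]$ lie in $[C_2,C_1]$.

WZ print the upper bound for the scalar $\mathbb E[B^\top B]$. That scalar is at least $KC_2$, so the printed bound keeps $K$ bounded, whereas their Assumption 4.3 forces $K\to\infty$. Read literally, their theorem is therefore vacuous. We use the matrix bound, as their proof does.

**Assumption 2.** For some $C_3>0$, we have $C_3<\pi(x)<1-C_3$. For some $r_\pi>1$ and vectors $\lambda_0,\lambda_1$, we have $\sup_x|\gamma_z-B^\top\lambda_z|=O(K^{-r_\pi})$.

**Assumption 3.** For some $r_y>1/2$ and vectors $\beta_0,\beta_1$, the functions $\Delta_z=Y_z-B^\top\beta_z$ satisfy $\sup_x|\Delta_z|=O(K^{-r_y})$.

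WZ also assume a compact covariate domain, finite first moments, and bracketing entropy bounds for classes containing $\gamma_z$ and $Y_z$.

**Assumption 4.**

1. $K=o(n^{1/2})$.
2. $\|\delta\|=O_p[K^{1/2}\{(\log K)/n+K^{-r_\pi}\}]$.
3. $n^{1/2}K^{1/2-r_\pi-r_y}\to0$.

The next assumption is absent from the statement of WZ. Regress $W$ on $B(X)$ by least squares within each treatment group, and let $\rho_n$ be the largest absolute residual.

**Assumption 5.** $\rho_n=o_p(1)$ and $n^{1/2}K^{-r_y}\rho_n=o_p(1)$.

This asks no more than the original proof uses. In their supplement, WZ add a condition that nearby units have nearly equal weights. They invoke it in the proof of their Lemma 1 to assert $\rho_n=O_p(\eta_n)$, where $\eta_n=K\{(\log K)/n+K^{-r_\pi}\}\to0$. They later use $n^{1/2}K^{-r_y}\eta_n\to0$, which Assumption 4.3 does not imply. These two assertions together give Assumption 5.

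To estimate the variance, let $\hat Y_z=B^\top\hat\beta_z$ be the $W$-weighted least squares fit of $Y$ on $B$ in group $z$. Set
$$\hat\psi=\sum_{z=0}^1(2z-1)\{\hat Y_z+I_zW(Y-\hat Y_z)\}-\hat\mu,\qquad\hat V=\mathbb P_n\hat\psi^2.$$
This is the estimator $\hat V_K$ of WZ, multiplied by $n$ and with its divisors $n_0,n_1$ replaced by $n$. A change is needed, because the printed $\hat V_K$ tends to zero (see the end of Section A).

**Theorem 3.1.** *Under Assumptions 1–5, any sequence of balanced matchings satisfies*
$$\hat\mu-\mu=\mathbb P_n\psi+R_n+o_p(n^{-1/2}),\qquad R_n=\beta_1^\top b_1(B)-\beta_0^\top b_0(B)=O(\|\delta\|),$$
*and $\hat V\to V_{opt}$ in probability. In particular, if $n^{1/2}\|\delta\|=o_p(1)$, then*
$$\sqrt n(\hat\mu-\mu)\xrightarrow{d}\mathcal N(0,V_{opt}).$$

**Proof sketch.** The matching weights and the inverse propensity weights both nearly balance $B$. By the normal equations, their projections on $B$ are close. Each is near its own projection, so the two sets of weights are close. The remainder then consists of $R_n$, centered averages with small variance, and products of two small errors. Section A gives the full proof. $\square$

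The expansion shows that, under Assumptions 1–5, $\hat\mu$ is asymptotically linear with influence function $\psi$ exactly when $R_n=o_p(n^{-1/2})$. The condition $n^{1/2}\|\delta\|=o_p(1)$ already follows from Assumption 4 when $n^{1/2}K^{1/2-r_\pi}\to0$.

Since $\rho_n$ is computed from the design, Assumption 5 can be imposed rather than assumed. Define the *amended program* as maximizing $M$ over balanced matchings that satisfy
$$\rho_n\le(K/n)^{1/2}.\tag{3.1}$$
For fixed $M$, this adds $2n$ linear inequalities in the $m_{ij}$.

**Corollary 3.2.** *Suppose that Assumptions 1–4 hold, that the span of $B$ contains the constants, and that $n\min_k\delta_k\to\infty$ in probability. Then both programs are feasible with probability tending to one. Moreover:*

1. *Every solution of the original program satisfies $\hat\mu-\mu=O_p(n^{-1/2}+\|\delta\|+K^{-r_y})$.*
2. *If $n^{1/2}\|\delta\|=o_p(1)$, every solution of the amended program satisfies $\sqrt n(\hat\mu-\mu)\xrightarrow{d}\mathcal N(0,V_{opt})$ and $\hat V\to V_{opt}$ in probability.*

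The choice $\delta_k=(\log K)/n$ meets all the conditions on $\delta$. Thus the amended program is efficient over the whole range of $K$, $r_\pi$ and $r_y$ that WZ allow.

## 4 Counterexamples

Both examples use the same population. Let $X=(D,U)$, where
$$\Pr(D=d,Z=1)=\frac1{14},\qquad\Pr(D=d,Z=0)=\frac d{14},\qquad d=1,2,3,4.$$
Let $U$ be uniform on $[0,1]$ and $\varepsilon$ standard normal, with $U$, $\varepsilon$ and $(D,Z)$ independent. Then $\gamma_1=1+D$ and $\gamma_0=1+1/D$.

Let $\phi_0=1,\phi_1,\dots$ be the orthonormal cosine basis on $[0,1]$, so that $|\phi_l|\le\sqrt2$. We balance the functions $f(D)\phi_l(U)$ for $0\le l<\lceil n^{1/8}\rceil$ and $f$ in a set $F$.

| | $F$ | $\delta_k$ | $Y(z)$ |
|---|---|---|---|
| Example 1 | $\mathbf 1\{D=d\}$, $d=1,\dots,4$ | $n^{-1/4}$ | $z\,\mathbf 1\{D=4\}+\varepsilon$ |
| Example 2 | $1,\ D,\ 1/D$ | $n^{-3/4}$ | $\varepsilon$ |

**Proposition 1.** *Both examples satisfy all four assumptions of WZ, with the matrix bound in Assumption 1, $r_\pi=2$ and $r_y=3$. In both, the original program is feasible with probability tending to one.*

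1. *In Example 1, every solution satisfies $\sqrt n(\hat\mu-\mu)\to-\infty$ in probability. Some solution also satisfies Assumption 5.*
2. *In Example 2, $n^{1/2}\|\delta\|\to0$. For every solution, $\sqrt n(\hat\mu-\mu)$ is centered normal given the design, with variance at least $V_{opt}+1/224-o_p(1)$. It does not converge to $\mathcal N(0,V_{opt})$.*

The proof is in Section C. Both failures come from (2.1): increasing $M$ lowers the ceiling on the weights. In Example 1, the program uses up the permitted imbalance to lower this ceiling, which creates bias. In Example 2, it moves the weights in a direction that the constraints do not detect, which adds variance. Since every solution fails, no rule for choosing among solutions rescues the original statement.

## 5 Concluding remarks

Balance constraints control the projection of the matching weights on the basis, and maximizing the matching ratio does not control the residual. When the residual and the tolerances are both small, efficiency follows from second moment calculations. One added constraint and a suitable choice of tolerances guarantee this. We have not studied the computational cost or the finite sample performance of the amended program.

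# Supplementary Materials

## A Proof of Theorem 3.1

We fix a group $z$ and omit its subscript where possible. We begin with three elementary bounds.

Let $G_z=\mathbb P_n[I_zBB^\top]$. The eigenvalues of $\mathbb EG_z$ lie in $[C_2C_3,C_1]$. In the Frobenius norm,
$$\mathbb E\|G_z-\mathbb EG_z\|_F^2\le\mathbb E\|B\|^4/n\le C_0^4K^2/n\to0.$$
Hence $G_z$ is invertible with probability tending to one, and
$$\|G_z^{-1}\|=O_p(1),\qquad\kappa:=\|G_0+G_1\|^{1/2}=O_p(1).\tag{A.1}$$
Since $G_0+G_1=\mathbb P_n[BB^\top]$, the Cauchy–Schwarz inequality gives, for all $u\in\mathbb R^K$ and $v\in\mathbb R^n$,
$$\|B^\top u\|_n\le\kappa\|u\|,\qquad\|\mathbb P_n[Bv]\|\le\kappa\|v\|_n,\qquad\sup_x|B^\top u|\le C_0K^{1/2}\|u\|.\tag{A.2}$$
Finally, $\mathbb E[I\gamma-1\mid X]=0$ and $|I\gamma-1|\le1/C_3$. So for any nonrandom scalar or vector function $f$,
$$\mathbb E\big\|\mathbb P_n[(I\gamma-1)f(X)]\big\|^2\le\frac{\sup_x\|f(x)\|^2}{C_3^2\,n}.\tag{A.3}$$

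Let $\Pi v=B^\top G^{-1}\mathbb P_n[IBv]$ be the least squares fit of $v$ in group $z$.

**Lemma 1.** *Let Assumptions 1, 2 and 4.1 hold. For any random weights $v$, put $a=\|b(B;v)\|+(K/n)^{1/2}+K^{-r_\pi}$. Then*
$$\|\Pi v-\gamma\|_n=O_p(a),\qquad\sup_x|\Pi v-\gamma|=O_p(K^{1/2}a).$$

**Proof.** Write $\Pi v=B^\top\hat\lambda$. The normal equations give
$$G(\hat\lambda-\lambda)=b(B;v)-\mathbb P_n[(I\gamma-1)B]+\mathbb P_n[IB(\gamma-B^\top\lambda)].$$
The second term has norm $O_p\{(K/n)^{1/2}\}$ by (A.3). The third has norm $O_p(K^{-r_\pi})$ by (A.2). Thus $\|\hat\lambda-\lambda\|=O_p(a)$ by (A.1). Now apply (A.2) to $\Pi v-\gamma=B^\top(\hat\lambda-\lambda)+O(K^{-r_\pi})$. $\square$

**Proof of the theorem.**

*The weights.* Take $v=W$. We have $\|b(B)\|\le\|\delta\|$ by (2.2), so Assumption 4.2 gives $a=O_p\{(K/n)^{1/2}+K^{1/2-r_\pi}\}$. Also $|W-\Pi W|\le\rho_n$ in group $z$. By Lemma 1 and Assumptions 4 and 5, with $r_\pi>1$ and $r_y>1/2$,
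$$\max_{i:Z_i=z}|W_i-\gamma(X_i)|\le\rho_n+O_p(Kn^{-1/2}+K^{1-r_\pi})=o_p(1),\tag{A.4}$$
$$n^{1/2}K^{-r_y}\|I(W-\gamma)\|_n\le n^{1/2}K^{-r_y}\rho_n+O_p(K^{1/2-r_y}+n^{1/2}K^{1/2-r_\pi-r_y})=o_p(1).\tag{A.5}$$

*The expansion.* Substituting $IY=I(Y_z+\varepsilon)$ and $Y_z=B^\top\beta+\Delta$ gives the identity
$$\begin{aligned}\mathbb P_n[IWY]-\mathbb P_n[Y_z+I\gamma\varepsilon]={}&\beta^\top b(B)+\mathbb P_n[I(W-\gamma)\varepsilon]\\&+\mathbb P_n[I(W-\gamma)\Delta]+\mathbb P_n[(I\gamma-1)\Delta].\end{aligned}\tag{A.6}$$
We bound the four terms on the right in order.

1. The function $Y_z$ is bounded, because $B^\top\beta$ and $\Delta$ are bounded for any one large $n$. Hence $C_2\|\beta\|^2\le\mathbb E(Y_z-\Delta)^2=O(1)$, and the first term is $O(\|\delta\|)$.
2. Given the design, the weights are fixed, and the $\varepsilon_i$ are independent and centered with variances $\sigma^2_{Z_i}(X_i)$. The second term therefore has conditional mean zero and conditional variance $n^{-1}\mathbb P_n[I(W-\gamma)^2\sigma_z^2]$. This variance is $o_p(n^{-1})$, by (A.4) and $\mathbb E\sigma_z^2\le V_{opt}<\infty$. By Chebyshev's inequality, the term is $o_p(n^{-1/2})$.
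3. The third term is at most $\|I(W-\gamma)\|_n\sup_x|\Delta|$ in absolute value. This is $o_p(n^{-1/2})$ by (A.5).
4. The fourth term is $O_p(n^{-1/2}K^{-r_y})=o_p(n^{-1/2})$ by (A.3).

Subtracting (A.6) for $z=0$ from (A.6) for $z=1$ proves the expansion. When $n^{1/2}\|\delta\|=o_p(1)$, the central limit theorem for $\mathbb P_n\psi$ gives the normal limit.

*The variance estimator.* By (A.4), $\max_iW_i=O_p(1)$. The weighted normal equations read
$$\mathbb P_n[IWBB^\top](\hat\beta-\beta)=\mathbb P_n[IWB\varepsilon]+\mathbb P_n[IWB\Delta].$$
The matrix on the left dominates $G$, because $W\ge1$. Given the design, the first term on the right has mean squared norm at most $C_0^2(K/n)\,\mathbb P_n[IW^2\sigma_z^2]=o_p(1)$. The second has norm $O_p(K^{-r_y})$ by (A.2). So $\|\hat\beta-\beta\|=o_p(1)$, and (A.2) gives $\|\hat Y_z-Y_z\|_n=o_p(1)$. Now
$$\hat\psi-\psi=\sum_{z=0}^1(2z-1)\big\{(1-I_zW)(\hat Y_z-Y_z)+I_z(W-\gamma_z)\varepsilon\big\}-(\hat\mu-\mu).$$
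Here $\|\varepsilon\|_n=O_p(1)$, and $\hat\mu-\mu=o_p(1)$ by the expansion and Assumption 4.2. With (A.4), this gives $\|\hat\psi-\psi\|_n=o_p(1)$. Since $\mathbb P_n\psi^2\to V_{opt}$ by the law of large numbers, $\hat V\to V_{opt}$ in probability. $\square$

**Remark.** The printed $\hat V_K$ of WZ, with $w=W/n$, is a sum of $n$ squares. By the bounds above, each quantity being squared is $n^{-1}$ times an entry of a vector whose norm $\|\cdot\|_n$ is $O_p(1)$. Hence $\hat V_K=O_p(1/n)$ under Assumptions 1–5.

## B Existence of a solution

We first show how to turn weights into a matching.

**Lemma 2.** *Let $M\ge1$ be an integer.*

1. *Suppose that, in each group $z$, the integers $N_j\in[0,n_{1-z}]$ sum to $Mn_{1-z}$. Then some matching with ratio $M$ has $W_j=1+N_j/M$.*
2. *Suppose that, in each group $z$, the real numbers $v_j\in[1,1+n_{1-z}/M]$ sum to $n$. Then some matching with ratio $M$ has $\max_j|W_j-v_j|\le1/M$.*

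**Proof.** For part 1, list the units of group $z$, repeating unit $j$ consecutively $N_j$ times. Deal the list cyclically to the $n_{1-z}$ units of the other group. Each of them receives $M$ entries, and these are distinct because $N_j\le n_{1-z}$.

For part 2, the numbers $M(v_j-1)$ in group $z$ have the integer sum $Mn_{1-z}$. Round each up or down so as to preserve this sum, and apply part 1. $\square$

By (A.1) and (A.2), any weights with $\max_j|W_j-v_j|\le1/M$ satisfy
$$\|b_z(B)-b_z(B;v)\|=O_p(1/M).\tag{B.1}$$
If also $v=\Pi v$ in both groups, then $W-\Pi W=(W-v)-\Pi(W-v)$, and the same bounds give
$$\rho_n=O_p(K^{1/2}/M).\tag{B.2}$$

**Proof of Corollary 3.2.** In group $z$, take the regression weights
$$v^*=B^\top G_z^{-1}\mathbb P_nB.$$
They satisfy $v^*=\Pi v^*$ and $b_z(B;v^*)=0$. They sum to $n$ over the group, because the span of $B$ contains the constants. By Lemma 1, $\sup_x|v^*-\gamma_z|=o_p(1)$.

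Let $M=\lfloor C_3^2n\rfloor$. We have $C_3<\gamma_z-1<1/C_3-1$, while $n_{1-z}/M\ge1/C_3$ with probability tending to one. So Lemma 2 applies to $v^*$ with probability tending to one. By (B.1), (B.2) and $n\min_k\delta_k\to\infty$, the resulting matching is balanced and satisfies (3.1), again with probability tending to one. This proves feasibility of both programs.

A solution of the original program then has ratio at least $\lfloor C_3^2n\rfloor$, so its weights are bounded by (2.1). The four terms of (A.6) are therefore $O(\|\delta\|)$, $O_p(n^{-1/2})$, $O_p(K^{-r_y})$ and $o_p(n^{-1/2})$, by the same four arguments as in Section A. This proves part 1.

Constraint (3.1) implies Assumption 5, because $r_y>1/2$. Part 2 now follows from Theorem 3.1. $\square$

## C Proof of Proposition 1

Inequalities between random quantities in this section hold with probability tending to one.

*The assumptions.* The covariate domain is compact, $\pi\in[1/5,1/2]$, and all moments are finite. The basis functions are uniformly bounded. The matrix $\mathbb E[BB^\top]$ is block diagonal, with one fixed positive definite block repeated.

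The functions $\gamma_0,\gamma_1,Y_0,Y_1$ lie in the span of $B$, so Assumptions 2 and 3 hold with any exponents. The entropy conditions of WZ hold with finite classes. Since $K\asymp n^{1/8}$, we have $\|\delta\|=O(K^{1/2-2})$ and $n^{1/2}K^{-9/2}\to0$. So Assumption 4 holds with $r_\pi=2$ and $r_y=3$.

*A balanced matching with a large ratio.* Let $t=n^{-1/4}$ in Example 1 and $t=1/4$ in Example 2. Put $M_0=\lfloor n_0/(4-t)\rfloor$. Since $n_1/n_0\to2/5$,
$$n_0/M_0\ge4-t,\qquad n_1/M_0\ge3/2-o_p(1).$$
Lemma 1, applied with exponent $4$, shows that the regression weights satisfy
$$\sup_x|v^*-\gamma_z|=O_p(Kn^{-1/2})=o_p(t).$$
For the controls, take $v=v^*$. Then $v-1=1/D+o_p(1)$ lies in $[0,n_1/M_0]$, and the imbalance is zero. For the treated units, we perturb $v^*$.

In Example 1, let $h=2t(\mathbf 1\{D=1\}-\mathbf 1\{D=4\})$. Its mean $\bar h$ among the treated is $o_p(t)$. Take $v=v^*+h-\bar h$. These weights sum to $n$, and $v-1=D+h+o_p(t)$ lies in $[0,4-t]$. For all $k$ simultaneously,
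$$|b_1(B_k;v)|\le\sqrt2\,\mathbb P_n[Z|h-\bar h|]=\{2\sqrt2/7+o_p(1)\}\,t.$$
This is below the bound $\{5/7+o_p(1)\}\,t$ that (2.2) permits.

In Example 2, let $h(D)$ take the values $(1,-6,9,-4)/13$ at $D=1,2,3,4$. Then
$$\sum_dh(d)=\sum_dd\,h(d)=\sum_dh(d)/d=0,$$
so $\mathbb E[ZhB]=0$. Hence $\|\mathbb P_n[ZhB]\|=O_p\{(K/n)^{1/2}\}$, and $\sup_x|\Pi h|=o_p(1)$ by (A.1) and (A.2). Take $v=v^*+h-\Pi h$. These weights have zero imbalance, so they sum to $n$. Up to a uniform $o_p(1)$ error, $v-1$ takes the values $(14,20,48,48)/13$. All of these lie strictly between $0$ and $4-t=15/4$.

In both examples, Lemma 2 now gives a matching with ratio $M_0$. By (B.1), rounding changes the imbalances by $O_p(1/n)=o_p(\delta_k)$, so this matching is balanced. Every solution of the program therefore has $M\ge M_0$. By (2.1), its weights satisfy
$$\max_iW_i=O_p(1),\qquad\max_{i:Z_i=1}(W_i-1)\le4-t+O_p(1/n).\tag{C.1}$$

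*Bias in Example 1.* Here $Y_0=0$ and $Y_1=\mathbf 1\{D=4\}$, so
$$\hat\mu-\mu=\mathbb P_n[(2Z-1)W\varepsilon]+(\mathbb P_nY_1-\mu)+b_1(Y_1).$$
The first two terms are $O_p(n^{-1/2})$ by Chebyshev's inequality. By (C.1),
$$b_1(Y_1)=\mathbb P_n[Z(W-1)\mathbf 1\{D=4\}]-\mathbb P_n[(1-Z)\mathbf 1\{D=4\}]\le\frac{4-t}{14}-\frac4{14}+O_p(n^{-1/2}).$$
Thus $\sqrt n(\hat\mu-\mu)\le-n^{1/4}/14+O_p(1)$.

*Assumption 5 in Example 1.* Take any solution. Within each cell of $(D,Z)$, redistribute the counts $N_j=M(W_j-1)$ so that they differ by at most one and keep the same total. Lemma 2 realizes the new counts with the same $M$. The new weights are within $1/M$ of their cell means, which are $O_p(1)$.

The imbalances for $l=0$ are unchanged. For $l\ge1$, the $O(K)$ averages $\mathbb P_n[I_z\mathbf 1\{D=d\}\phi_l(U)]$ are centered, with variance at most $1/n$ each. Their largest absolute value is therefore $O_p\{(K/n)^{1/2}\}$. So the imbalances for $l\ge1$ are uniformly $O_p\{(K/n)^{1/2}+1/M\}=o_p(t)$, and the new matching is also a solution. Within each group the cell means lie in the span of $B$. By (B.2), $\rho_n=O_p(K^{1/2}/n)$, which gives Assumption 5.

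*Variance in Example 2.* Here $n^{1/2}\|\delta\|\asymp n^{-3/16}$, $\mu=0$ and $V_{opt}=\mathbb E[\gamma_0+\gamma_1]$. Given the design, $\sqrt n\,\hat\mu$ is $\mathcal N(0,\mathbb P_nW^2)$.

Each $\gamma_z$ is a sum of two basis functions, so $b_z(\gamma_z)\to0$. Hence $\mathbb P_n[I_zW\gamma_z]=\mathbb P_n\gamma_z+b_z(\gamma_z)\to\mathbb E\gamma_z$ in probability. Also $\mathbb P_n[I_z\gamma_z^2]\to\mathbb E\gamma_z$. Expanding the square gives
$$\mathbb P_nW^2=V_{opt}+\mathbb P_n(W-\gamma_Z)^2+o_p(1).$$
The treated units with $D=4$ form a fraction $1/14+o_p(1)$ of the sample. They have $\gamma_1=5$, whereas $W\le19/4+o_p(1)$ by (C.1). Therefore
$$\mathbb P_nW^2\ge V_{opt}+\frac1{14\cdot16}-o_p(1).$$
The characteristic function of $\sqrt n\,\hat\mu$ at $1$ is $\mathbb E\exp(-\mathbb P_nW^2/2)+o(1)$. Its upper limit is strictly less than $\exp(-V_{opt}/2)$, which rules out convergence to $\mathcal N(0,V_{opt})$. $\square$
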